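\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\GL}{\mathcal{L}}
\newcommand{\GR}{\mathcal{R}}
\newcommand{\GD}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{A short proof of the classification of homogeneous bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bands are the semigroups satisfying $x^2=x$. Quinn-Gregson determined the
countable bands in which all isomorphisms between finite subbands are
restrictions of automorphisms. We give a short, self-contained proof of his
classification. Its starting point is that an element of such a band acts on
the rows of each lower $\GD$-class either as a constant map or as the
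identity. We also recover his results that these bands are regular and that
their structure semilattices are homogeneous.
\end{abstract}

\maketitle

\section{Introduction}

A countable structure is called \emph{homogeneous} when each isomorphism from
one finitely generated substructure onto another is the restriction of an
automorphism. By a theorem of Fra\"iss\'e, such a structure is determined by
its finitely generated substructures, and this makes homogeneity a standard
source of $\aleph_0$-categorical theories with quantifier elimination
\cite[Chapter 6]{Hodges}.

The homogeneous members of several familiar classes are known, among them
graphs \cite{LW}, posets \cite{Schmerl} and semilattices \cite{Droste,DKT}.
Quinn-Gregson extended the last of these classifications to bands \cite{QG},
and went on to study inverse and completely simple semigroups
\cite{QGinv,QGcs}. He showed that a homogeneous band is normal or linearly
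ordered, and listed the bands of each kind. His argument, the only one we know
of, treats normal bands through spined products and Droste's stagewise
construction of homogeneous trees. It then treats linearly ordered bands, and
finally excludes all other bands by a case analysis of $2$-generated subbands.

Here we prove the whole classification by a shorter route. There are three
main simplifications. First, the reduction to normal and linearly ordered
bands follows from one computation with three elements of a $\GD$-class
(Lemma \ref{key}). This replaces the seven lemmas of \cite[Section 6]{QG} and
the structural analysis in \cite[Section 5]{QG}. Second, the three universal
normal bands are recognised together, by embedding the powers of a band with
at most five elements (Proposition \ref{universal}). Nothing needs to be known
in advance about the structure semilattice. Third, the mixed families are
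written as direct products, so that a single lemma on direct factors (Lemma
\ref{product}) takes the place of spined products and structure-homogeneity.
The remaining family, built on trees, needs only a back-and-forth argument.

We assume the textbook facts recalled in Section 2, and no result of
\cite{QG}. As in \cite{QG}, one family has an arbitrary homogeneous
semilattice as a parameter. These semilattices are listed in \cite{DKT}, but
the proof does not use that list. The families, their names, and the division
of normal bands according to their connecting morphisms are due to
Quinn-Gregson; other debts are noted where they arise. All bands are non-empty
and countable, and maps are written on the left.

Section 2 fixes notation. Section 3 contains the reduction and the lemma on
direct factors. Normal bands are classified in Section 4 and linearly ordered
bands in Section 5. In Section 6 we assemble the classification and draw its
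consequences.

\section{Background on bands}

We refer to \cite[Chapter 4]{Howie} for the basic theory. Green's relations
and the natural order on a band are given by
\begin{align*}
x\,\GR\,y&\iff xy=y,\ yx=x, & x\,\GL\,y&\iff xy=x,\ yx=y,\\
x\,\GD\,y&\iff xyx=x,\ yxy=y, & x\le y&\iff xy=yx=x.
\end{align*}
A \emph{rectangular band} is a set $L\times R$ with product
$(l,r)(l',r')=(l,r')$. We call its $\GR$-classes \emph{rows} and its
$\GL$-classes \emph{columns}, and identify them with the elements of $L$ and
$R$. For $n,m\in\mathbb N^*=\{1,2,\dots\}\cup\{\aleph_0\}$, the rectangular
band with $n$ rows and $m$ columns is written $B_{n,m}$. The subbands of
$L\times R$ are the sets $I\times J$, and a morphism of rectangular bands is
an arbitrary map on rows paired with an arbitrary map on columns. The next
lemma is immediate from this.

\begin{lemma}\label{rect}
An isomorphism between finite subbands of two isomorphic rectangular bands
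extends to an isomorphism between those bands. A morphism from a subband of a
rectangular band $E$ to a rectangular band extends to $E$.
\end{lemma}

\begin{proposition}[McLean \cite{McLean}]
Finitely generated bands are finite. On any band $B$ the relation $\GD$ is a
congruence, the quotient $Y=B/\GD$ is a semilattice, and each $\GD$-class is a
rectangular band.
\end{proposition}

We call $Y$ the \emph{structure semilattice}, and say that $B$ is
\emph{linearly ordered} if $Y$ is a chain. We write $\bar x$ for the image of
$x$ in $Y$, and $B_\alpha=L_\alpha\times R_\alpha$ for the class over
$\alpha\in Y$. A band is \emph{left regular} if it satisfies $xyx=xy$, or
equivalently if each $\GD$-class has one column. \emph{Right regular} bands
are defined dually, and \emph{regular} bands by the identity $zxzyz=zxyz$.

Let $\bar e\ge\beta$ and $x\in B_\beta$. Then $ex\in B_\beta$, and $ex$ lies
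in the column of $x$ because $(ex)x=ex$. If $y$ is in the row of $x$, then
$ey=(ex)y$ is in the row of $ex$. Hence, using also the dual argument, $e$ acts
on the left of $L_\beta$ and on the right of $R_\beta$ by
\[
e(l,r)=(el,r),\qquad (l,r)e=(l,re).
\]
These maps are idempotent, and they are constant if $\bar e=\beta$. Note also
that $exe$ is an element of $B_\beta$ lying below $e$.

A band is \emph{normal} if there are \emph{connecting morphisms}
$B_\alpha\to B_\beta$, $e\mapsto e|_\beta$, for $\alpha\ge\beta$, such that
\begin{equation}\label{strong}
e|_{\bar e}=e,\qquad (e|_\beta)|_\gamma=e|_\gamma,\qquad
ef=e|_{\bar e\bar f}\;f|_{\bar e\bar f}.
\end{equation}
Normal bands form a variety, defined by $xyzx=xzyx$
\cite[Proposition 4.6.14]{Howie}. In a normal band $e|_\beta=exe$ for every
$x\in B_\beta$, so $e|_\beta$ is the only element of $B_\beta$ below $e$. Each
connecting morphism is a pair of maps
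$\lambda_{\alpha,\beta}\colon L_\alpha\to L_\beta$ and
$\rho_{\alpha,\beta}\colon R_\alpha\to R_\beta$. A band is \emph{left normal}
if it is normal and left regular, and dually for \emph{right normal}.

\begin{lemma}\label{constant}
If $e$ acts as a constant on both $L_\beta$ and $R_\beta$ whenever
$\bar e>\beta$, then $B$ is normal.
\end{lemma}

\begin{proof}
For $\beta\le\bar e$, the element $e|_\beta=exe$ does not depend on
$x\in B_\beta$. It is therefore the only element of $B_\beta$ below $e$, which
gives the first two rules in \eqref{strong}. If $\beta\le\bar e\bar f$, then
$(ef)|_\beta=efxef$ has the row of $e|_\beta$ and the column of $f|_\beta$, so
it equals $e|_\beta\,f|_\beta$. This gives the third rule and shows that the
maps are morphisms.
\end{proof}

Finally, we recall Fra\"iss\'e's theorem \cite[Section 6.1]{Hodges} in the
form we need. Let $\mathcal K$ be a non-empty class of finite bands, closed
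under isomorphism and subbands. Suppose that any two members embed in a third,
and that $\mathcal K$ has the \emph{amalgamation property}: two members with a
common subband $A$ can be embedded in a third by maps that agree on $A$. Then,
up to isomorphism, there is exactly one homogeneous band whose finite subbands
are, up to isomorphism, the members of $\mathcal K$. It is called the
\emph{Fra\"iss\'e limit} of $\mathcal K$.

\section{Homogeneous bands}

Automorphisms of a band $B$ permute its $\GD$-classes, and so act on $Y$. The
first lemma is essentially \cite[Corollary 3.8]{QG}.

\begin{lemma}\label{basic}
Let $B$ be homogeneous, with $Y$ non-trivial.
\begin{enumerate}
\item $\operatorname{Aut}(B)$ is transitive on $B$. In particular, all
$\GD$-classes are isomorphic to one band $B_{n,m}$.
\item $\operatorname{Aut}(B)$ is transitive on the pairs $(e,\beta)$ with
$\bar e>\beta$.
\item Neither $B$ nor $Y$ has a maximal or minimal element, and $Y$ is dense.
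\end{enumerate}
\end{lemma}

\begin{proof}
For (i), extend an isomorphism between one-element subbands. For (ii), extend
an isomorphism between two-element chains $\{e,exe\}$, where $x\in B_\beta$.
Since such a chain exists, (i) rules out maximal and minimal elements. Thus $Y$
has a chain of three elements, and density follows from (ii).
\end{proof}

The next lemma is the key step. Its proof exhibits a failure of amalgamation:
two copies of a four-element band, suitably glued along three elements, lie in
no band. That amalgamation fails for bands is well known \cite{Imaoka}, and
permutations of three elements of a $\GD$-class are also used in
\cite[Lemmas 5.1 and 6.3]{QG}.

\begin{lemma}\label{key}
Let $B$ be homogeneous and let $\bar e>\beta$. Then $e$ acts on $L_\beta$
either as a constant or as the identity. The same holds for $R_\beta$.
\end{lemma}

\begin{proof}
An idempotent map that is not the identity sends some non-fixed point to a
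fixed point. If it is not constant, it has a second fixed point. So if the
claim fails, some column of $B_\beta$ contains distinct elements $x,y,z$ with
\[
ex=x,\qquad ey=y,\qquad ez=x.
\]
Every permutation of the subband $\{x,y,z\}$ is an automorphism of it. Extend
$x\mapsto z$, $y\mapsto x$, $z\mapsto y$ to an automorphism of $B$, and let
$f$ be the image of $e$. Then $fz=z$, $fx=x$ and $fy=z$. As $fe$ is
idempotent,
\[
z=fey=(fe)(fe)y=fez=fx=x,
\]
a contradiction. The argument for $R_\beta$ is dual.
\end{proof}

By Lemma \ref{basic}(ii), on each side the same alternative holds for all
pairs $(e,\beta)$.

\begin{proposition}\label{reduction}
A homogeneous band is normal or linearly ordered. If it is not normal then, up
to left--right duality, $ex=x$ whenever $\bar e>\bar x$.
\end{proposition}

\begin{proof}
Suppose that $B$ is not normal. By Lemma \ref{constant} and duality, we may
assume that some left action is not constant. Then every $L_\beta$ has at least
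two elements, and $e$ acts on it as the identity whenever $\bar e>\beta$. If
$\bar e$ and $\bar f$ were incomparable, with product $\beta$, then $ef$ would
act on $L_\beta$ as the identity. But $ef\in B_\beta$, so it acts as a
constant.
\end{proof}

We end the section with two ways of transferring homogeneity.

\begin{lemma}\label{quotient}
Let $B$ be homogeneous, and let $\sigma\in\{\GL,\GR,\GD\}$ be a congruence on
$B$. If every finite subband of $B/\sigma$ is the bijective image of a subband
of $B$, then $B/\sigma$ is homogeneous.
\end{lemma}

\begin{proof}
Lift an isomorphism between finite subbands of $B/\sigma$ to $B$, and extend it
to an automorphism. This preserves $\sigma$, so it induces the required
automorphism of $B/\sigma$.
\end{proof}

\begin{lemma}\label{product}
Let $C$ be a left regular band and let $m\in\mathbb N^*$. Then
$C\times B_{1,m}$ is homogeneous if and only if $C$ is. Dually, the same holds
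for $B_{n,1}\times C$ when $C$ is right regular.
\end{lemma}

\begin{proof}
Two elements $a,b$ of $C\times B_{1,m}$ have the same first coordinate exactly
when $a\,\GR\,b$, and the same second coordinate exactly when $aba=ab$.

The first fact shows that $\GR$ is a congruence with quotient $C$. Any subband
$C\times\{r\}$ maps bijectively onto this quotient, so Lemma \ref{quotient}
gives the forward implication.

The two facts together show that an isomorphism between finite subbands of
$C\times B_{1,m}$ is a restriction of some $\phi_1\times\phi_2$. Here $\phi_1$
is an isomorphism between finite subbands of $C$, and $\phi_2$ is a bijection
between finite subsets of $B_{1,m}$. If $C$ is homogeneous, both extend to
automorphisms.
\end{proof}

\section{Homogeneous normal bands}

We first determine the possible connecting morphisms, following
\cite[Lemmas 4.6 and 4.25]{QG}.

\begin{lemma}\label{types}
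Let $B$ be a homogeneous normal band with $Y$ non-trivial. Then one of the
following holds simultaneously for all $\alpha>\beta$:
\begin{enumerate}
\item $\lambda_{\alpha,\beta}$ is bijective;
\item $\lambda_{\alpha,\beta}$ is constant and $|L_\beta|\ge2$;
\item $\lambda_{\alpha,\beta}$ is surjective and all its fibres are infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in B_\alpha$ and $x=e|_\beta$. For each $y\ne x$ in the column of $x$ we
have $ey=x$ and $ye=y$, so $\{e,x,y\}$ is a subband whose multiplication table
does not depend on $y$. Hence the automorphisms fixing $e$ and $x$ permute
these elements $y$ transitively. They also preserve the image of
$\lambda_{\alpha,\beta}$, which is therefore a single row or all of $L_\beta$.

By Lemma \ref{basic}(ii), either (ii) holds throughout, or all the maps
$\lambda_{\alpha,\beta}$ with $\alpha>\beta$ are surjective and all their
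fibres have one size $c$. In the latter case, composing two such maps gives
$c^2=c$, so $c=1$ or $c=\aleph_0$.
\end{proof}

We say that the \emph{left type} of $B$ is \emph{bijective}, \emph{constant} or
\emph{generic}, respectively. The \emph{right type} is defined in the same way
from the maps $\rho_{\alpha,\beta}$.

\subsection{Image-trivial bands}

A \emph{tree} is a semilattice in which the elements below any given element
form a chain. The next statement is contained in \cite[Lemma 4.7]{QG}.

\begin{lemma}\label{tree}
If a homogeneous normal band has constant left or right type, then $Y$ is a
tree.
\end{lemma}

\begin{proof}
Let the left type be constant, and suppose that $\beta$ and $\gamma$ are
incomparable and lie below $\alpha$. Take $a\in B_\alpha$, and put
$x=a|_\beta$, $u=a|_\gamma$ and $z=a|_{\beta\gamma}$. Choose $y\ne x$ in the
column of $x$. Since $\lambda_{\beta,\beta\gamma}$ is constant,
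$y|_{\beta\gamma}=z$. Thus $\{x,y,u,z\}$ is a subband, and interchanging $x$
and $y$ is an automorphism of it. Extend this to $B$ and let $b$ be the image
of $a$, so that $b>y$ and $b>u$.

Now $\delta=\bar a\bar b$ is an upper bound of $\beta$ and $\gamma$, whence
$\delta>\beta$. As $\lambda_{\delta,\beta}$ is constant, the elements
$x=(a|_\delta)|_\beta$ and $y=(b|_\delta)|_\beta$ lie in the same row. They
also lie in the same column, contradicting $x\ne y$.
\end{proof}

In a tree, $\alpha\gamma>\beta$ defines an equivalence relation on the elements
$\alpha,\gamma$ strictly above $\beta$. It is transitive because $\alpha\gamma$
and $\gamma\delta$ are always comparable. Its classes are the \emph{cones} at
$\beta$ \cite{Droste}.

A normal band is \emph{image-trivial} if, for all $\alpha>\beta$, the
connecting morphism $B_\alpha\to B_\beta$ takes a single value
$\epsilon_{\alpha,\beta}$. By \eqref{strong},
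$\epsilon_{\alpha,\beta}=\epsilon_{\gamma,\beta}$ when $\alpha>\gamma>\beta$.
So if $Y$ is a tree, $\epsilon_{\alpha,\beta}$ depends only on the cone at
$\beta$ containing $\alpha$, and we call it the \emph{label} of that cone.
Conversely, take a tree $Y$ and rectangular bands $B_\beta$ for $\beta\in Y$,
and label the cones at each $\beta$ by elements of $B_\beta$ in any way. The
corresponding constant maps compose as in \eqref{strong}, and so define an
image-trivial band.

For $n,m,k\in\mathbb N^*$, an \emph{$(n,m,k)$-band} is an image-trivial band in
which $Y$ is a dense tree with no minimal element, every $\GD$-class is
isomorphic to $B_{n,m}$, and every element labels exactly $k$ cones. The proof
below adds labels to the usual back-and-forth argument for dense trees; see
\cite[Section 2.3.1]{Simon}, and \cite[Section 4]{EK} for other structure on
cones.

\begin{proposition}\label{T}
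For all $n,m,k\in\mathbb N^*$ there is an $(n,m,k)$-band $T_{n,m,k}$. It is
homogeneous, and unique up to isomorphism.
\end{proposition}

\begin{proof}
Fix a set $K$ of size $nmk$, an element $0\in K$, and a map $K\to B_{n,m}$
whose fibres all have size $k$. Let $Y$ consist of the functions
$\{p\in\Q:p<q\}\to K$, for $q\in\Q$, that differ from $0$ at only finitely many
points. Under inclusion, $Y$ is a countable dense tree with no minimal element.
Two proper extensions of a function on $\{p:p<q\}$ lie in the same cone exactly
when they agree at $q$. So the cones at each point are indexed by $K$, and the
map $K\to B_{n,m}$ labels them as required.

Now let $B$ and $B'$ be $(n,m,k)$-bands, with structure semilattices $Y$ and
$Y'$. We show that any isomorphism from a finite subband $A$ of $B$ onto a
subband of $B'$ extends to an isomorphism $B\to B'$. This proves both remaining
claims.

By a \emph{matching} we mean an embedding $\zeta\mapsto\zeta'$ of a finite
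subsemilattice $Z$ of $Y$ into $Y'$, together with isomorphisms
$B_\zeta\to B'_{\zeta'}$ that send $\epsilon_{\eta,\zeta}$ to
$\epsilon'_{\eta',\zeta'}$ for all $\eta>\zeta$ in $Z$. A matching preserves
products, by \eqref{strong}. If $A$ meets $B_\eta$ in $a$ and $B_\zeta$ in $b$,
where $\eta>\zeta$, then $\epsilon_{\eta,\zeta}=aba\in A$. So the given
isomorphism preserves these labels, and by Lemma \ref{rect} it extends to a
matching. By back-and-forth, it is enough to extend a matching so that $Z$
includes a given $\beta\notin Z$.

\emph{Case 1: $\beta$ lies below a member of $Z$.} Let $\alpha$ be the least
such member. The members of $Z$ strictly below $\alpha$ form a finite chain
below $\beta$. Choose $\beta'<\alpha'$ strictly above their images. For
$\zeta\in Z$, the product $\zeta\beta$ equals $\beta$ if $\zeta\ge\alpha$, and
equals $\zeta\alpha$ otherwise. The same rule holds in $Y'$, so
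$\beta\mapsto\beta'$ extends the embedding. The new labels are
$\epsilon_{\zeta,\beta}=\epsilon_{\alpha,\beta}$ for $\zeta>\beta$, and
$\epsilon_{\beta,\zeta}=\epsilon_{\alpha,\zeta}$ for $\zeta<\beta$. Hence any
isomorphism $B_\beta\to B'_{\beta'}$ sending $\epsilon_{\alpha,\beta}$ to
$\epsilon'_{\alpha',\beta'}$ completes the extension.

\emph{Case 2: $\beta$ lies below no member of $Z$.} Let $\mu$ be the greatest
element of the finite chain $\{\beta\zeta:\zeta\in Z\}$, so that $\mu<\beta$.
By Case 1 we may assume that $\mu\in Z$. The cone at $\mu$ containing $\beta$
misses $Z$. Let $e$ be its label, and let $e'$ be the image of $e$. The cones
labelled $e$ that meet $Z$ correspond bijectively to the cones labelled $e'$
that meet the image of $Z$, and there are fewer than $k$ of them. So some cone
labelled $e'$ misses the image of $Z$, and we choose $\beta'$ in it. Then
$\beta\zeta=\mu\zeta$ and $\beta'\zeta'=\mu'\zeta'$ for all $\zeta\in Z$. The
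new labels are $\epsilon_{\beta,\mu}=e$, and
$\epsilon_{\beta,\zeta}=\epsilon_{\mu,\zeta}$ for $\zeta<\mu$, and these are
already preserved. Hence any isomorphism $B_\beta\to B'_{\beta'}$ completes the
extension.
\end{proof}

\begin{corollary}\label{Tonly}
A homogeneous image-trivial band whose structure semilattice is a non-trivial
tree is isomorphic to some $T_{n,m,k}$.
\end{corollary}

\begin{proof}
By Lemma \ref{basic}(i), all elements label the same number $k$ of cones, and
$k\ge1$ because cones exist. The other conditions are also in Lemma
\ref{basic}.
\end{proof}

\subsection{Universal bands}

Let $H$ be one of $B_{2,1}$, $B_{1,2}$ and $B_{2,2}$. Let $\mathcal K_H$ be the
class of finite left normal, right normal or normal bands, respectively. The
band $H^0$, obtained by adjoining a zero to $H$, belongs to $\mathcal K_H$, and
so do its finite powers.

The next lemma is known: see Shafaat \cite{Shafaat} for the embedding, Imaoka
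\cite{Imaoka} for amalgamation, and Gerhard \cite{Gerhard} for injective bands.
We include the short proof.

\begin{lemma}\label{AP}
Every member of $\mathcal K_H$ embeds in a finite power of $H^0$, and
$\mathcal K_H$ has the amalgamation property.
\end{lemma}

\begin{proof}
Let $A\in\mathcal K_H$. A morphism $h\colon A_\alpha\to H$ on a $\GD$-class
gives a morphism $h^*\colon A\to H^0$, where $h^*(a)=h(a|_\alpha)$ if
$\bar a\ge\alpha$ and $h^*(a)=0$ otherwise. These morphisms separate any
$a\ne b$. Indeed, if $\bar b\not\ge\bar a$ then any $h$ on $A_{\bar a}$ will
do, while if $\bar a=\bar b$ we take an $h$ separating their rows or their
columns. This proves the first claim.

Every morphism $g\colon A\to H^0$ that is not identically $0$ has the form
$h^*$. To see this, let $w$ be a product of all the elements of $g^{-1}(H)$,
and put $\alpha=\bar w$. If $g(a)\ne0$ then $\bar a\ge\alpha$. If
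$\bar a\ge\alpha$ then $waw=w$, so $g(a)\ne0$ and $g(a|_\alpha)=g(awa)=g(a)$.
By Lemma \ref{rect}, it follows that every morphism $A\to H^0$ extends to any
member of $\mathcal K_H$ containing $A$. The same is then true of morphisms
into powers of $H^0$.

Now let $A$ be a common subband of $C_1,C_2\in\mathcal K_H$. Embed $C_1$ in a
power of $H^0$ by $f_1$, and extend $f_1|_A$ to a morphism $f_2$ on $C_2$.
Likewise embed $C_2$ by $g_2$, and extend $g_2|_A$ to $g_1$ on $C_1$. The maps
$(f_1,g_1)$ and $(f_2,g_2)$ are embeddings that agree on $A$.
\end{proof}

Any two members of $\mathcal K_H$ embed in their direct product. So the three
classes have Fra\"iss\'e limits, which we denote by $\mathcal B_{LN}$,
$\mathcal B_{RN}$ and $\mathcal B_N$. They are left normal, right normal and
normal, respectively, since identities can be checked in finite subbands.

\begin{proposition}\label{universal}
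Let $B$ be a homogeneous normal band. Suppose that its left type is generic if
$H$ has two rows, and that its right type is generic if $H$ has two columns.
Then every member of $\mathcal K_H$ embeds in $B$. In particular, $Y$ is not a
tree.
\end{proposition}

\begin{proof}
By Lemma \ref{AP}, it suffices to embed $(H^0)^s$ for each $s\ge2$. The
structure semilattice of this band is not a tree, so the last claim will also
follow. Fix $\alpha\in Y$. By hypothesis, $B_\alpha$ contains a copy $X$ of the
rectangular band $H^s$, whose elements we write as $x=(x_1,\dots,x_s)$.

\emph{Step 1. For each $i$ there is $\beta_i<\alpha$ such that, for $x,y\in X$,
we have $x|_{\beta_i}=y|_{\beta_i}$ if and only if $x_i=y_i$.}

Take any $\beta<\alpha$. If $H$ has two rows, map the rows of $H^s$ injectively
into two fibres of $\lambda_{\alpha,\beta}$, choosing the fibre according to
the $i$th coordinate. Otherwise map the single row anywhere in $L_\alpha$. Do
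the same for columns. This gives a copy of $H^s$ in $B_\alpha$ for which
$\beta$ has the stated property. An automorphism carries this copy onto $X$,
preserving coordinates, and we let $\beta_i$ be the image of $\beta$.

\emph{Step 2. For each $j$ there is $\alpha_j<\alpha$ such that
$\alpha_j\ge\beta_i$ for all $i\ne j$, and $x|_{\alpha_j}$ does not depend on
$x_j$.}

Let $E\subseteq X$ be a copy of $H$ obtained by fixing every coordinate except
the $j$th. Take $e\in E$, and let $S$ be the subband generated by the elements
$e|_{\beta_i}$ with $i\ne j$. By Step 1, every element of $E$ lies strictly
above every element of $S$. Choose $f>e$. By hypothesis, the fibre over $e$ of
the connecting morphism $B_{\bar f}\to B_\alpha$ contains a copy $E'$ of $H$,
and then $E'>e>S$. There is an isomorphism $E'\cup S\to E\cup S$ fixing $S$
pointwise. Extend it to an automorphism, and let $d_E$ be the image of $e$.
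Then $E>d_E>S$. So $\bar d_E\ge\beta_i$ for $i\ne j$, and restriction to
$\bar d_E$ is constant on $E$. Take $\alpha_j$ to be the product of the
finitely many elements $\bar d_E$.

\emph{Step 3. The embedding.}

For $J\subseteq\{1,\dots,s\}$, put $\alpha_J=\alpha\prod_{j\in J}\alpha_j$. If
$x,y\in X$ agree outside $J$, then changing one coordinate at a time shows that
$x|_{\alpha_J}=y|_{\alpha_J}$. The converse holds by Step 1, because
$\beta_i\le\alpha_J$ for $i\notin J$. In particular, $\alpha_J$ determines $J$.

Every element of $(H^0)^s$ has the form $x^J$, meaning $x\in X$ with its
coordinates in $J$ replaced by $0$. We have just shown that
$x^J\mapsto x|_{\alpha_J}$ is well defined and injective. It is a morphism,
since $x^Iy^J=(xy)^{I\cup J}$ and, by \eqref{strong},
$x|_{\alpha_I}\,y|_{\alpha_J}=(xy)|_{\alpha_{I\cup J}}$.
\end{proof}

\begin{theorem}[Homogeneous normal bands]\label{normal}
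Up to isomorphism, the homogeneous normal bands are the following, where
$n,m,k\in\mathbb N^*$ and $Y$ is a homogeneous semilattice:
\begin{enumerate}
\item $T_{n,m,k}$;
\item $Y\times B_{n,m}$;
\item $\mathcal B_{LN}\times B_{1,m}$;
\item $B_{n,1}\times\mathcal B_{RN}$;
\item $\mathcal B_N$;
\item $B_{n,1}\times T_{1,m,k}$;
\item $T_{n,1,k}\times B_{1,m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
These bands are homogeneous by Proposition \ref{T}, Fra\"iss\'e's theorem and
Lemma \ref{product}. For (ii), apply that lemma twice, to
$B_{n,1}\times(Y\times B_{1,m})$.

Conversely, let $B$ be homogeneous and normal. If $Y$ is trivial then $B$ is in
(ii), so assume that it is not.

Suppose first that the right type is bijective. Fix $\delta\in Y$, and identify
each $R_\alpha$ with $R_\delta$ by
$\rho_{\delta,\alpha\delta}^{-1}\,\rho_{\alpha,\alpha\delta}$. Then every
$\rho_{\alpha,\beta}$ becomes the identity. Hence $B\cong C\times B_{1,m}$,
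where $C$ is the left normal band with classes $L_\alpha$ and connecting
morphisms $\lambda_{\alpha,\beta}$. By Lemma \ref{product}, $C$ is homogeneous.
If its left type is bijective, the dual argument gives $C\cong B_{n,1}\times Y$
with $Y$ homogeneous. If it is constant, then $C\cong T_{n,1,k}$ by Lemma
\ref{tree} and Corollary \ref{Tonly}. If it is generic, then
$C\cong\mathcal B_{LN}$ by Proposition \ref{universal} and Fra\"iss\'e's
theorem. So $B$ is in (ii), (vii) or (iii). Dually, if the left type is
bijective then $B$ is in (ii), (vi) or (iv).

Now suppose that neither type is bijective. A constant type forces $Y$ to be a
tree and a generic type forbids this, so the two types agree. If both are
constant, then $B\cong T_{n,m,k}$ by Corollary \ref{Tonly}. If both are
generic, then $B\cong\mathcal B_N$ by Proposition \ref{universal} with
$H=B_{2,2}$.
\end{proof}

\section{Homogeneous linearly ordered bands}

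Let $D_{n,m}$ be the band with structure semilattice $\Q$ and $\GD$-classes
isomorphic to $B_{n,m}$, in which $ex=xe=x$ whenever $\bar e>\bar x$.

\begin{lemma}\label{D}
The band $D_{n,m}$ is homogeneous.
\end{lemma}

\begin{proof}
Any automorphism of $\Q$, together with any isomorphisms between corresponding
classes, gives an automorphism of $D_{n,m}$. Given an isomorphism between
finite subbands, extend the induced map to $\Q$ in any order-preserving
bijective way, and apply Lemma \ref{rect} in each class.
\end{proof}

\begin{theorem}[Homogeneous linearly ordered bands]\label{linear}
Up to isomorphism, the homogeneous linearly ordered bands with more than one
$\GD$-class are
\[
\Q\times B_{n,m},\qquad D_{n,m},\qquad B_{n,1}\times D_{1,m},\qquad
D_{n,1}\times B_{1,m}\qquad(n,m\in\mathbb N^*).
\]
\end{theorem}

\begin{proof}
These bands are homogeneous by Lemmas \ref{D} and \ref{product}. Conversely,
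let $B$ be homogeneous with $Y$ a non-trivial chain. By Lemma \ref{basic},
$Y\cong\Q$ and all classes are isomorphic to some $B_{n,m}$.

If $B$ is normal, then $B\cong\Q\times B_{n,m}$ by Theorem \ref{normal}.
Indeed, the Fra\"iss\'e limits contain every finite semilattice, and the
structure semilattice of $T_{n,m,k}$ is a chain only for $T_{1,1,1}\cong\Q$.

If $B$ is not normal, then by Proposition \ref{reduction} and duality we may
assume that $ex=x$ whenever $\bar e>\bar x$. If the right actions on lower
classes are identities too, then $B\cong D_{n,m}$. Otherwise they are all
constant by Lemma \ref{key}, so $B_\beta e$ is a single column whenever
$\beta\le\bar e$. In this case $\GL$ is a congruence. It is always right
compatible, and if $e\,\GL\,f$ then $xe$ and $xf=xfe$ both lie in the column
$B_{\bar x\bar e}\,e$.

Choose one row in each $\GD$-class, and let $C$ be their union. For
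$\bar e>\bar x$, both $ex$ and $xe$ lie in the row of $x$, so $C$ is a subband.
It maps bijectively onto $B/\GL$, which is therefore homogeneous by Lemma
\ref{quotient}. Also $C$ is normal by Lemma \ref{constant}, so
$B/\GL\cong\Q\times B_{1,m}$ by the normal case. Thus the columns of all the
classes of $B$ can be indexed by one set so that $xy$ always has the column
index of $y$. The row of $xy$ is that of $x$ if $\bar x\le\bar y$, and that of
$y$ otherwise. Hence $B\cong D_{n,1}\times B_{1,m}$.
\end{proof}

\section{The classification}

Proposition \ref{reduction} leaves no further case. Since rectangular bands are
normal, we have proved the following.

\begin{theorem}[Classification of homogeneous bands; Quinn-Gregson]\label{main}
A countable band is homogeneous if and only if it is isomorphic to one of the
normal bands in Theorem \ref{normal} or one of the linearly ordered bands in
Theorem \ref{linear}.
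\end{theorem}

\begin{corollary}\label{semilattice}
Every homogeneous band is regular, and its structure semilattice is
homogeneous.
\end{corollary}

\begin{proof}
Normal, left regular and right regular bands all satisfy $zxzyz=zxyz$. So does
$D_{n,m}$, as it embeds in $D_{n,1}\times D_{1,m}$. This gives the first claim.

Rectangular factors do not affect the structure semilattice. That of $D_{n,m}$
is $\Q$. That of $T_{n,m,k}$ is a $(1,1,nmk)$-band, and so is homogeneous by
Proposition \ref{T}. It remains to consider the Fra\"iss\'e limit $B$ of
$\mathcal K_H$. Let $Z$ be a finite subsemilattice of $Y$, and let $A$ be a
finite subband meeting each class over $Z$. By Lemma \ref{AP} and homogeneity,
$A$ lies in a copy of some $(H^0)^s$ inside $B$. This copy has a greatest
$\GD$-class, and we take $e$ in that class. Then $\{e|_\zeta:\zeta\in Z\}$ is a
subband mapping bijectively onto $Z$, so $Y$ is homogeneous by Lemma
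\ref{quotient}.
\end{proof}

In the last case $Y$ contains every finite semilattice, so it is the universal
homogeneous semilattice. We can now compare notation with \cite{QG}. For a band
$C$ with structure semilattice $Y$, the spined product
$C\bowtie(Y\times B_{1,m})$ consists of the pairs $(c,(\bar c,r))$, and so is
isomorphic to $C\times B_{1,m}$. With this identification and its dual, our two
lists are those of \cite[Theorems 4.29 and 5.5]{QG}.

The same arguments give the companion result \cite[Theorem 6.9]{QG}. A
homogeneous band is \emph{structure-homogeneous} if each isomorphism $\phi$
between finite subbands extends to an automorphism inducing any prescribed
automorphism of $Y$ that extends the map induced by $\phi$.

\begin{corollary}
A homogeneous band is structure-homogeneous if and only if it is linearly
ordered or isomorphic to $Y\times B_{n,m}$ for a homogeneous semilattice $Y$.
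\end{corollary}

\begin{proof}
The property is trivial for homogeneous semilattices, and holds for $D_{n,m}$
by the proof of Lemma \ref{D}. It passes to the products in Lemma
\ref{product}, since any extension of $\phi_1$ may be used there. This covers
all the bands named.

Conversely, let $B$ be structure-homogeneous and not linearly ordered, hence
normal. Every permutation of a finite subset of a column extends to an
automorphism that fixes $Y$ pointwise. Such an automorphism preserves the image
and the kernel of each $\lambda_{\alpha,\beta}$, which rules out the constant
and generic left types. Dually the right type is bijective, and the proof of
Theorem \ref{normal} gives $B\cong Y\times B_{n,m}$.
\end{proof}

\end{document}
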